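# A short proof of the Enescu–Yao theorem on the Frobenius complexity of determinantal rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enescu and Yao computed the Frobenius complexity of the ring defined by the $2\times2$ minors of a generic $m\times n$ matrix, $m>n\ge2$, and showed that it tends to $m-1$ as $p\to\infty$. We give a short elementary proof of all parts of their theorem. One identity between monomial ideals replaces their analysis of carries, and one column sum replaces their matrix estimates. The proof also shows that their Perron root formula holds for every prime.

## 1. Introduction

Let $K$ be a field of characteristic $p>0$, let $m>n\ge2$, and put $r=m-n$. Let $(S,\mathfrak n)$ be the completion of $K[X]/I_2(X)$ at its homogeneous maximal ideal, where $X$ is an $m\times n$ matrix of indeterminates. Equivalently, $S$ consists of the series in $K[[x_1,\dots,x_m,y_1,\dots,y_n]]$ whose monomials have the same degree in $x$ as in $y$.

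Let $E$ be the injective hull of the residue field of $S$. Let $\mathcal F_e$ be the set of additive maps $\phi:E\to E$ with $\phi(f\eta)=f^{p^e}\phi(\eta)$ for all $f\in S$ and $\eta\in E$. Under composition, $\mathcal F=\bigoplus_{e\ge0}\mathcal F_e$ is a graded ring with $\mathcal F_0=S$.

Let $G_e$ be the subring generated by $\mathcal F_0,\dots,\mathcal F_e$, and let $k_e$ be its least number of homogeneous ring generators over $S$. Put $c_e=k_e-k_{e-1}$. The *Frobenius complexity* of $S$, introduced in [EY1], is
$$\operatorname{cx}_F(S)=\log_p\,\inf\{t>0: c_e=O(t^e)\}.$$

Write $D=\{0,\dots,p-1\}$, and let $|a|$ denote the sum of the coordinates of a vector $a$. Define
$$M(t)=\#\{a\in D^m:|a|=t\},\qquad U_{ij}=M\big(r(p-1)+pi-j\big)\quad(i\ge1,\ j\ge0).$$
The matrix $U=(U_{ij})_{1\le i,j\le n-1}$ is the *determining matrix* of Enescu and Yao. Their main result is the following.

**Theorem A** ([EY2, Theorem 4.1]).

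1. *$\mathcal F$ is not finitely generated over $S$.*
2. *If $n=2$, then $\operatorname{cx}_F(S)=\log_p\binom{p+m-2}{m-1}$.*
3. *For fixed $m$ and $n$, $\lim_{p\to\infty}\operatorname{cx}_F(S)=m-1$.*
4. *If $p\gg0$, or whenever all entries of $U$ are positive, $\operatorname{cx}_F(S)=\log_p\lambda$, where $\lambda$ is the Perron root of $U$.*

We prove a stronger statement. Recall that a nonnegative square matrix is *primitive* if some power of it has only positive entries.

**Theorem B.** *For every prime $p$, the matrix $U$ is primitive. If $\lambda$ is its Perron root, then $c_e/\lambda^e$ converges to a positive number, and*
$$\binom{p+m-2}{m-1}\le\lambda\le p^{m-1},$$
*with equality on the left when $n=2$.*

**Theorem B implies Theorem A.** We have $c_e>0$ for all large $e$, which gives part 1. We also have $\operatorname{cx}_F(S)=\log_p\lambda$ for every $p$, which gives parts 2 and 4. Finally, $\binom{p+m-2}{m-1}\ge p^{m-1}/(m-1)!$, so
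$$m-1-\log_p\big((m-1)!\big)\le\operatorname{cx}_F(S)\le m-1 .$$
This gives part 3. ∎

### Previous work

For $(m,n)=(3,2)$, part 1 is due to Katzman, Schwede, Singh and Zhang [KSSZ], and part 2 is in [EY1]. Page [P] extended part 3 to non-Gorenstein anticanonical level Hibi rings, using base-$p$ expansions. Miyazaki [Mi] extended it to all non-Gorenstein Hibi rings, using fiber cones and Ehrhart rings. These extensions concern the limit, not the exact values in parts 2 and 4. Àlvarez Montaner [AM] studied the generating function of $(c_e)$.

The only earlier proof of all four parts that I know is the one in [EY2]. It starts from the description of $\mathcal F$ by the anticanonical cover [KSSZ] and Watanabe's computation of that cover [W]. It characterizes indecomposable monomials by the carries in a base-$p$ addition, sums over all sequences of carries, and rewrites the sum as a matrix product. Part 1 uses a separate family of explicit monomials. Part 3 uses entrywise estimates of $U$ for large $p$, based on the symmetry and unimodality of $M$.

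### What is new

The new argument is Section 3.

* The ideal identity (2) below gives the matrix recursion directly. No carries or sums over sequences occur.
* The column sum formula (5) gives both the exact value for $n=2$ and the limit. No unimodality or large-$p$ estimate is needed.
* The hypothesis in part 4 is removed. Section 4 also finds the leading term of $\lambda$ as $p\to\infty$.

Section 2 contains the reduction to a polynomial ring. This reduction is known in substance. We prove it directly, so the proof needs no canonical modules, local cohomology or anticanonical covers.

Besides Nakayama's lemma and the standard description of $E$ as a graded dual [BH, §3.6], we use only the following textbook result.

**Perron–Frobenius theorem** ([HJ, §§8.1, 8.5]). *Let $U$ be primitive, with spectral radius (Perron root) $\lambda$. Then $\lambda>0$, the matrices $\lambda^{-e}U^e$ converge to a matrix with positive entries, and $\lambda$ lies between the least and the greatest column sum of $U$.*

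## 2. Reduction to a polynomial ring

Put $N_e=r(p^e-1)$, so that
$$N_e=N_k+p^kN_{e-k}\qquad(0\le k\le e).\tag{1}$$

Write $z=(x,y)$. Give each $x_i$ weight $1$ and each $y_j$ weight $-1$. The weight of a vector $u\in\mathbb Z^{m+n}$ is the weight of $z^u$. Let $B_d\subset K[[z]]$ consist of the series whose monomials all have weight $d$. Thus $S=B_0$.

Write $u<0$ if all coordinates of $u$ are negative. Consider the $K$-vector space with basis the symbols $[u]$ for $u<0$, and put $[u]=0$ for all other $u\in\mathbb Z^{m+n}$. It is a $K[[z]]$-module via $z^s[u]=[u+s]$. The additive map $F$ defined by $F(\kappa[u])=\kappa^p[pu]$, for $\kappa\in K$, satisfies $F(f\eta)=f^pF(\eta)$.

The basis elements of weight $-r$ are the $[-(1,\dots,1)-s]$, where $z^s$ runs over the monomials of $S$. The ring $S$ acts on them as on the dual basis of those monomials. Their span is therefore $\bigcup_k\operatorname{Hom}_K(S/\mathfrak n^k,K)=E$.

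If $f\in B_{N_e}$, then $fF^e$ preserves weight $-r$, so it defines an element of $\mathcal F_e$. The next lemma is the case of [KSSZ, Theorem 3.3] that we need.

**Lemma 1.** *The map $f\mapsto fF^e$ is an isomorphism of left $S$-modules $B_{N_e}\to\mathcal F_e$.*

*Proof.* Let $q=p^e$ and $\phi\in\mathcal F_e$. For $u,v$ of weight $-r$ with $v<0$, let $\gamma(u,v)$ be the coefficient of $[v]$ in $\phi[u]$. If $z^s\in S$, then $\phi[u]=z^{qs}\phi[u-s]$, so
$$\gamma(u,v)=\gamma(u-s,v-qs).$$
Every vector of weight $0$ is a difference of two such vectors $s$. Hence $\gamma(u,v)$ depends only on $w=v-qu$, and we call it $\gamma_w$. Every $w$ of weight $N_e$ arises in this way: take $u$ with all coordinates sufficiently negative.

If $w$ has a negative coordinate, we may instead take that coordinate of $u$ to be $0$ and the others sufficiently negative. Weight $-r$ can still be attained, because $m,n\ge2$ leaves both an $x$-coordinate and a $y$-coordinate free. Then $v=w+qu<0$ but $[u]=0$, so $\gamma_w=0$.

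Thus $f=\sum_w\gamma_wz^w$ lies in $B_{N_e}$. For any $g\in B_{N_e}$, the coefficient of $[v]$ in $gF^e[u]$ is the coefficient of $z^{v-qu}$ in $g$. So $\phi=gF^e$ if and only if $g=f$. ∎

Now let $A=K[x_1,\dots,x_m]$, with its standard grading, and let $\mathfrak m=(x_1,\dots,x_m)$. For an ideal $J$, let $J^{[p^k]}$ be the ideal generated by the $p^k$-th powers of its elements. Define monomial ideals
$$I_e=\sum_{k=1}^{e-1}\big(\mathfrak m^{N_{e-k}}\big)^{[p^k]}\qquad(e\ge1).$$
In particular, $I_1=0$. We pass from $S$ to $A$ by reducing modulo $\mathfrak n$, as in [Mi].

**Lemma 2.** *For $e\ge1$, $c_e$ is the number of monomials of $A$ of degree $N_e$ outside $I_e$.*

*Proof.* Let $P_e=\sum_{0<k<e}\mathcal F_k\mathcal F_{e-k}$. We have $\phi f=f^{p^d}\phi$ for $\phi\in\mathcal F_d$ and $f\in S$. By induction on degree, a set of homogeneous elements of $G_e$ therefore generates $G_e$ over $S$ exactly when, for each $1\le d\le e$, its members of degree $d$ generate the left $S$-module $\mathcal F_d/P_d$. Hence $c_e$ is the least number of generators of $\mathcal F_e/P_e$.

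Each monomial of $B_{N_e}$ is a monomial of $A_{N_e}$ times a monomial of $S$, and the second factor lies in $\mathfrak n$ exactly when it involves $y$. So $\mathcal F_e\cong B_{N_e}$ is finitely generated, and setting $y=0$ identifies $\mathcal F_e/\mathfrak n\mathcal F_e$ with $A_{N_e}$.

Since $fF^k\circ gF^{e-k}=fg^{p^k}F^e$, the image of $P_e$ in $A_{N_e}$ is spanned by the products $fg^{p^k}$ with $f\in A_{N_k}$, $g\in A_{N_{e-k}}$ and $0<k<e$. By (1), this span is $(I_e)_{N_e}$. Nakayama's lemma gives $c_e=\dim_K(A/I_e)_{N_e}$. ∎

## 3. Proof of Theorem B

**Step 1: the recursion.** Frobenius powers commute with sums of ideals, so the definition of $I_e$ gives
$$I_{e+1}=\big(I_e+\mathfrak m^{N_e}\big)^{[p]}.\tag{2}$$
The idea is to count monomials outside $I_e$ in the degrees just below $N_e$ as well. Let $h_e(j)$ be the number of monomials of degree $N_e-j$ outside $I_e$. By Lemma 2, $c_e=h_e(0)$.

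Every monomial is uniquely of the form $x^a\mu^p$, with $a\in D^m$ and $\mu$ a monomial. For a monomial ideal $J$, it lies in $J^{[p]}$ if and only if $\mu\in J$. By (2), it is therefore outside $I_{e+1}$ exactly when $\mu\notin I_e$ and $\deg\mu=N_e-i$ for some $i\ge1$. Since $N_{e+1}-pN_e=r(p-1)$, its degree is then $N_{e+1}-j$ exactly when $|a|=r(p-1)+pi-j$. Hence
$$h_{e+1}(j)=\sum_{i\ge1}h_e(i)\,U_{ij}.\tag{3}$$

If $j\le n-1$ and $i\ge n$, then $r(p-1)+pi-j>m(p-1)$, so $U_{ij}=0$. Thus the row vectors $\mathbf h_e=(h_e(1),\dots,h_e(n-1))$ satisfy $\mathbf h_{e+1}=\mathbf h_eU$. Taking $j=0$ in (3) gives
$$c_e=\mathbf h_1\,U^{e-2}\,V\quad(e\ge2),\qquad\text{where } V=(U_{1,0},\dots,U_{n-1,0})^{\mathsf T}.\tag{4}$$

**Step 2: the growth rate.** Suppose $1\le i\le n-1$ and $|i-j|\le1$. Since $1\le r+i\le m-1$, the integer
$$r(p-1)+pi-j=(r+i)(p-1)+(i-j)$$
lies between $0$ and $m(p-1)$. Hence $U_{ij}>0$.

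So $U$ is positive on its main diagonal and on the two adjacent diagonals. It follows that $U^{n-1}$ has positive entries, and $U$ is primitive.

The nonnegative vectors $V$ and $\mathbf h_1$ are nonzero, because $U_{1,0}>0$ and $h_1(1)=\dim_KA_{r(p-1)-1}>0$. By (4) and the Perron–Frobenius theorem, $c_e/\lambda^e$ converges to a positive number.

**Step 3: the column sums.** Fix $1\le j\le n-1$ and put $t=r(p-1)-j$. Since $U_{ij}=0$ for $i\ge n$, the $j$-th column sum of $U$ is
$$\sigma_j=\sum_{i\ge1}M(t+pi)=\#\{a\in D^m:\ |a|\equiv t \ (\mathrm{mod}\ p),\ |a|>t\}.$$
Each $a'\in D^{m-1}$ extends by a unique last coordinate to an $a\in D^m$ satisfying the congruence. Then $|a|$ is the least integer that is at least $|a'|$ and congruent to $t$. So $|a|>t$ if and only if $|a'|>t$. Substituting $b=(p-1,\dots,p-1)-a'$, we get
$$\sigma_j=\#\{b\in D^{m-1}:\ |b|<(n-1)(p-1)+j\}.\tag{5}$$

This set has at most $p^{m-1}$ elements. It contains the $\binom{p+m-2}{m-1}$ nonnegative integer vectors with $|b|\le p-1$. When $n=2$, so that $j=1$, it contains no others. Since $\lambda$ lies between the least and the greatest $\sigma_j$, Theorem B follows. ∎

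The device in Step 3 of trading one digit for a congruence is familiar from Holte's work on carries [H].

## 4. Complements

These are not needed for Theorems A and B.

**The exact sequence for $n=2$.** Here (4) is a product of scalars. The symmetry $M(t)=M(m(p-1)-t)$ gives $U_{1,0}=M(p-2)=\binom{p+m-3}{m-1}$. We recover the formula of [EY2]:
$$c_e=\binom{(m-2)p}{m-1}\binom{p+m-2}{m-1}^{e-2}\binom{p+m-3}{m-1}\qquad(e\ge2).$$

**The rate of convergence.** Let $\theta$ be the volume of $Q=\{\xi\in[0,1]^{m-1}:|\xi|\le n-1\}$. Note that $0<\theta<1$.

**Corollary.** *For fixed $m>n\ge2$, as $p\to\infty$,*
$$\lambda=\theta p^{m-1}+O(p^{m-2}),\qquad \operatorname{cx}_F(S)=m-1+\frac{\ln\theta}{\ln p}+O\Big(\frac1{p\ln p}\Big).$$

*Proof.* Take the union of the cubes $\frac1p\big(b+[0,1]^{m-1}\big)$ over the vectors $b$ counted in (5). It has volume $\sigma_j/p^{m-1}$. It differs from $Q$ only at points $\xi$ of the unit cube for which $|\xi|$ is within $m/p$ of $n-1$, and these form a set of volume $O(1/p)$. So every $\sigma_j$, and hence $\lambda$, equals $\theta p^{m-1}+O(p^{m-2})$. Now take logarithms. ∎

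**An example.** For $(m,n,p)=(5,3,3)$, the case worked out in [EY2],
$$U=\begin{pmatrix}45&51\\5&15\end{pmatrix},\qquad \lambda=30+4\sqrt{30}\approx51.9 .$$
The coefficients of $(1+T+T^2)^4$ begin $1,4,10,16,19,16$. Formula (5) therefore gives $\sigma_1=50$ and $\sigma_2=66$, in agreement with the matrix.

## References

[AM] J. Àlvarez Montaner, *Generating functions associated to Frobenius algebras*, arXiv:1802.07096.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[EY1] F. Enescu and Y. Yao, *The Frobenius complexity of a local ring of prime characteristic*, J. Algebra 459 (2016); arXiv:1401.0234.

[EY2] F. Enescu and Y. Yao, *On the Frobenius complexity of determinantal rings*, J. Pure Appl. Algebra 222 (2018); arXiv:1503.03164. Numbering follows the arXiv version.

[H] J. M. Holte, *Carries, combinatorics, and an amazing matrix*, Amer. Math. Monthly 104 (1997), 138–149.

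[HJ] R. A. Horn and C. R. Johnson, *Matrix Analysis*, second edition, Cambridge University Press, 2013.

[KSSZ] M. Katzman, K. Schwede, A. K. Singh and W. Zhang, *Rings of Frobenius operators*, Math. Proc. Cambridge Philos. Soc. 157 (2014); arXiv:1304.6147.

[Mi] M. Miyazaki, *Fiber cones, analytic spreads of the canonical and anticanonical ideals and limit Frobenius complexity of Hibi rings*, arXiv:1804.01046.

[P] J. Page, *The Frobenius complexity of Hibi rings*, J. Pure Appl. Algebra 223 (2019); arXiv:1706.04992.

[W] K.-i. Watanabe, *Infinite cyclic covers of strongly F-regular rings*, Contemp. Math. 159 (1994), 423–432.
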